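# How Much of a Network Must Be Sampled? Sharp Thresholds for Spillover Effects in Network Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network experiments often record links for a random sample of units, although spillovers also travel through units that were never surveyed. This paper determines when population spillover effects can be estimated at the root-$n$ rate from such data, with heterogeneous effects and no model of network formation. Let $q$ be the probability that the survey reveals an isolated path of length $s$ between two sampled units. Under induced subgraph, star, and snowball sampling, the average spillover at distance $s$ is root-$n$ estimable, uniformly over sparse networks, if and only if $q\ge 1/2$. The estimator is exactly unbiased and therefore free of contamination. Below the threshold, no estimator improves on $n^{-q/(2-2q)}$ by more than logarithmic factors, and this rate is attained under induced subgraph sampling. When spillovers have unbounded range and decay geometrically, every fixed sampling rate below one gives a logarithmic minimax rate, even with bounded degrees. A deep snowball sample of a vanishing fraction of the population restores a polynomial rate.

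## 1. Introduction

Field experiments on networks measure how a treatment reaches friends, friends of friends, and more distant contacts (e.g., Cai et al., 2015). Links are costly to collect, so the network is often built from a survey of part of the population (e.g., Banerjee et al., 2013). Two respondents who share an unsurveyed friend may then appear far apart, or not connected at all.

Sakamoto and Shimizu (2025) give a design-based framework for this setting. They show that ordinary least squares (OLS) converges to a sample-level estimand that can mix the effects of different exposures. They recover a population-level estimand when the exposure mapping is correct and the links needed to compute it are observed. Two questions remain. When relevant links are missing, can some other estimator recover the population effect? And what do the missing links cost, whichever estimator is used?

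I make three contributions. The first is an exactly unbiased estimator of the average spillover at each distance in the *true* network. It uses only the sampled network and is valid for every population network. It covers induced subgraph and star sampling, as well as the multi-wave sampling that Sakamoto and Shimizu leave open.

The second and main contribution is a sharp threshold. Root-$n$ estimation at distance $s$ is possible if and only if a path of length $s$ is visible with probability at least one half. For spillovers at distance three, this requires sampling 70.7% of the population under induced subgraph sampling and 29.3% under star sampling. Above the threshold I provide confidence intervals. Below it I find the minimax exponent for induced subgraph sampling at every distance, and for the other schemes at the first distance where paths can be missed. In the remaining cases the threshold is exact, but my bounds on the exponent do not match.

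The third contribution concerns spillovers that fade with distance but never vanish. With a complete network, the total spillover can be estimated at a polynomial rate. At any fixed sampling rate below one, the best possible rate is a power of $1/\log n$. In large populations it is better to follow a few units through many waves than to sample almost everyone at a fixed depth.

This paper contributes to the literature on sampled networks. Chandrasekhar and Lewis (2016) reconstruct missing links with a formation model. Marray (2024) corrects regression coefficients using auxiliary degree statistics, and Weinstein and Nevo (2026) give a sensitivity analysis for egocentric trials. The estimators here need only the sampling design. I know of no earlier minimax rates for spillovers that pass through unsampled units.

The paper also relates to design-based inference under interference. The total spillover is the average indirect effect of Hu et al. (2022), whose estimator I reweight. Lu et al. (2024) allow a hidden interference network but require it to be contained in the observed one, which is the opposite of the inclusion that sampling produces. The minimax theories of Kandiros et al. (2026) and Karwa and Airoldi (2026) take the interference structure as given.

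The closest mathematics is in the literature on unseen species. At distance two under induced subgraph sampling, my weights reduce to alternating weights of the kind introduced by Goodman (1949) and Good and Toulmin (1956). The exponent $q/(2-2q)$ and its elbow at one half are known for population recovery (Polyanskiy et al., 2017) and for counting distinct elements (Polyanskiy and Wu, 2019). I borrow complex-analytic methods from those papers and from Moitra and Saks (2013). Klusowski and Wu (2018a,b) study motif and component counts in sampled graphs. The elbow results rest on independent sampling of the objects being counted, whereas paths overlap in arbitrary and unobserved ways. The new tools are an erasure recursion (Theorem 1), a representation of overlapping paths as a mixture of disjoint ones (Lemma 4), and a construction that hides partly observed paths (Lemma 7).

Section 2 sets up the model and Section 3 states the main results. Section 4 treats variance estimation, Section 5 computes thresholds, and Section 6 concludes. Appendix A contains the lemmas and Appendix B proves the theorems.

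## 2. Model

### 2.1. Population

There are $n$ units, connected by a fixed undirected network $\mathbf A$. Let $d(i,j)$ be the distance in $\mathbf A$, and define

$$\mathcal N(i;s)=\{j:d(i,j)\le s\},\qquad \delta_n(s;2)=\frac1n\sum_i|\mathcal N(i;s)|^2 .$$

Unit $i$ has fixed potential outcomes $Y_i(\mathbf d)$ for $\mathbf d\in\{0,1\}^n$. Its realized outcome is $Y_i=Y_i(\mathbf D)$. Sampling and assignment are the only sources of randomness.

### 2.2. Sampling

Call the units with $R_i=1$ *seeds*. Let $h(v)$ be the distance from $v$ to the nearest seed.

**Assumption 1.**

(i) $R_i\sim\text{Bernoulli}(\rho)$ i.i.d., with known $\rho\in(0,1)$.

(ii) For a known integer $g\ge0$, the sampled network $\widetilde{\mathbf A}$ consists of the links $uv$ with $h(u)+h(v)\le g$.

(iii) $D_i^*\sim\text{Bernoulli}(p)$ i.i.d., independently of $\mathbf R$, with known $p\in(0,1)$. Either (a) $D_i=D_i^*$ for all $i$, or (b) $D_i=R_iD_i^*$ for all $i$.

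The researcher observes $\mathbf R$, $\widetilde{\mathbf A}$, and $(D_i,Y_i)$ for the seeds. The case $g=0$ is induced subgraph sampling and $g=1$ is star sampling. The case $g=2m-1$ is snowball sampling with $m$ rounds of interviews. Case (b), in which only seeds are treated, is the assignment scheme of Sakamoto and Shimizu (2025).

**Definition 1.** A path is *visible* if its interior contains no $g+1$ consecutive non-seeds. Let $q_s$ be the probability that a path of length $s$ is visible.

A visible path between two seeds lies in $\widetilde{\mathbf A}$, because each of its links is between two seeds at most $g+1$ steps apart. The sequence $q_s$ is nonincreasing and equals one for $s\le g+1$. Under induced subgraph sampling, $q_s=\rho^{s-1}$.

### 2.3. Potential Outcome

Let $\partial_jY_i(\mathbf d)$ be the change in $Y_i(\mathbf d)$ when $d_j$ moves from $0$ to $1$.

**Assumption 2.** $|Y_i(\mathbf d)|\le1$ for all $i$ and $\mathbf d$. In case (b), $Y_i(\mathbf d)$ is also affine in $\mathbf d$, with arbitrary unit-specific coefficients.

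I consider two alternative restrictions on the reach of spillovers.

**Assumption 3 (Finite range).** For fixed $K\ge1$ and $B\ge2$, $Y_i(\mathbf d)$ depends only on treatments in $\mathcal N(i;K)$, and $\delta_n(2K;2)\le B$.

**Assumption 4 (Geometric decay).** For fixed $\Delta\ge3$ and $\beta\in(0,1)$, all degrees are at most $\Delta$, and

$$\sum_{j:\,d(i,j)>s}\max_{\mathbf d}|\partial_jY_i(\mathbf d)|\le\beta^s\quad\text{for all } i \text{ and } s\ge0 .$$

Assumption 3 bounds neighborhood sizes only on average. Assumption 4 implies the approximate neighborhood interference of Leung (2022).

### 2.4. Estimands and Estimator

Let $\tau_{ij}=\mathbb E[\partial_jY_i(\mathbf D)]$. The spillover at distance $s$ and the total spillover are

$$\theta_{n,s}=\frac1n\sum_i\sum_{j:\,d(i,j)=s}\tau_{ij},\qquad \theta_n=\sum_{s\ge1}\theta_{n,s}.$$

**Example 1.** Suppose $Y_i=\nu_i+\sum_{s=0}^K\theta_{i,(s)}T_{i,(s)}$, where $T_{i,(s)}$ is the treated share among units at distance exactly $s$ from $i$. Set $\theta_{i,(s)}=0$ if there are no such units. This is an instance of the linear model of Sakamoto and Shimizu (2025). Here $\theta_{n,s}=n^{-1}\sum_i\theta_{i,(s)}$, the unweighted population average of the $s$-th coefficient.

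Given weights $w_{ij}$ computed from $(\mathbf R,\widetilde{\mathbf A})$ for pairs of seeds, define

$$\widehat\theta(w)=\frac1n\sum_iX_iY_i,\qquad X_i=\frac{R_i}{\rho^2}\sum_{j\ne i}R_jw_{ij}\frac{D_j-p}{p(1-p)} .$$

Write $\mathbb E_{ij}$ for expectation given $R_i=R_j=1$. In both assignment cases, a seed $j$ satisfies $\mathbb E[Y_i(D_j-p)\mid\mathbf R]=p(1-p)\tau_{ij}$. Hence

$$\mathbb E\,\widehat\theta(w)=\frac1n\sum_{i\ne j}\mathbb E_{ij}[w_{ij}]\,\tau_{ij}. \tag{1}$$

The obvious weight indicates that $i$ and $j$ are at distance $s$ in $\widetilde{\mathbf A}$. It misses some pairs at true distance $s$ and includes some closer pairs, which causes attenuation and contamination.

For an estimand $\vartheta$, the minimax risk is

$$\mathcal R_n(\vartheta)=\inf_{\widehat\vartheta}\ \sup\ \big(\mathbb E[(\widehat\vartheta-\vartheta)^2]\big)^{1/2}.$$

The infimum is over all estimators. The supremum is over all networks and potential outcomes that satisfy the stated assumptions. Positive constants $c$ and $C$ may depend on the fixed parameters but not on $n$.

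## 3. Main Results

### 3.1. Removing the Contamination Bias

By (1), it suffices to estimate $\mathbb 1\{d(i,j)\le s\}$ without bias. Inverse probability weighting is unavailable, because the chance of seeing some path depends on the paths that were not seen.

Instead, I use the fact that the researcher can always pretend to have sampled less. For each length $\ell$ with $q_\ell<1$, Lemma 1 provides a random *erasure* that changes some interior indicators of a visible path from one to zero. It carries their law given that the path is visible to their law given that it is not.

Fix two seeds $i\neq j$, and order the paths of length at most $s$ from $i$ to $j$ lexicographically. For a vector $\mathbf x$ of seed indicators, define $W(\mathbf x)$ recursively. If no path is visible under $\mathbf x$, set $W(\mathbf x)=1$. Otherwise, take the first visible path, let $\ell$ be its length, and set

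$$W(\mathbf x)=-\frac{1-q_\ell}{q_\ell}\,\mathbb E[W(\mathbf x')\mid\mathbf x], \tag{2}$$

where $\mathbf x'$ results from erasing that path. The right side is zero if $q_\ell=1$. Every erasure removes a seed, so the recursion ends. Put $w^s_{ij}=1-W(\mathbf R)$ and $w^0_{ij}=0$.

**Theorem 1.** Under Assumptions 1 and 2, the following hold for every network and every $s\ge1$.

(i) The weight $w^s_{ij}$ is computable from $(\mathbf R,\widetilde{\mathbf A})$ and vanishes if $d(i,j)>s$. Moreover,
$$\mathbb E_{ij}[w^s_{ij}]=\mathbb 1\{d(i,j)\le s\}.$$
Hence $\widehat\theta_{n,s}=\widehat\theta(w^s-w^{s-1})$ is unbiased for $\theta_{n,s}$.

(ii) If $q_s\ge1/2$, then $0\le w^s_{ij}\le2$.

The bound in (ii) does not depend on the number of paths or on how they overlap.

**Example 2.** Let $g=0$ and $s=2$. Two unlinked seeds with $m$ sampled common friends receive weight $1-(1-1/\rho)^m$. This is bounded in $m$ exactly when $\rho\ge1/2$.

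### 3.2. When Can We Attain the Root-$n$ Rate?

The next result shows that the condition $q_s\geq1/2$ binds every estimator. Write

$$\alpha(q)=\frac{q}{2(1-q)},$$

so that $\alpha(q)<1/2$ when $q<1/2$.

**Theorem 2.** Suppose Assumptions 1–3 hold and $1\le s\le K$. For large enough $n$:

(i) If $q_s\ge1/2$, then
$$\frac{c}{\sqrt n}\le\mathcal R_n(\theta_{n,s})\le\frac2\rho\sqrt{\frac{B}{np(1-p)}},$$
and $\widehat\theta_{n,s}$ satisfies the upper bound.

(ii) If $q_s<1/2$, then
$$\mathcal R_n(\theta_{n,s})\ge n^{-\alpha(q_s)}(\log n)^{-C}.$$

The same statements hold for $\theta_n$, with $s=K$ and the estimator $\widehat\theta_n=\widehat\theta(w^K)$.

**Remark 1.** The lower bounds hold even if treatments and outcomes are observed for the whole population. They also hold within the linear model of Example 1 with nonnegative coefficients. The obstacle is therefore the missing links alone.

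**Remark 2.** The lower bound in (ii) uses networks in which a small fraction of units have degrees that are powers of $\log n$. If all degrees are bounded, $\widehat\theta_{n,s}$ is root-$n$ consistent at every $\rho$. As Example 2 shows, its weights can then be exponential in the degree bound.

**Remark 3.** The upper bounds extend to non-affine outcomes in case (b), at a lower effective sampling rate. Keep every untreated seed, and keep each treated seed with probability $\rho_0=\rho(1-p)/(1-\rho p)$. The retained indicators are i.i.d. Bernoulli$(\rho_0)$ and independent of $\mathbf D$. This is case (a) with $(\rho_0,\rho p)$ in place of $(\rho,p)$.

### 3.3. Rates below the Threshold

Below the threshold it pays to accept some bias. Define $\underline q_s=q_s$ if $s=g+2$, and $\underline q_s=\rho^{\lfloor(s-1)/(g+1)\rfloor}$ otherwise. A path is visible whenever every $(g+1)$-th interior unit is a seed, so $\underline q_s\le q_s$.

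**Theorem 3.** Suppose Assumptions 1–3 hold, $s\le K$, and $q_s<1/2$. Then $\mathcal R_n(\theta_{n,s})\le Cn^{-\alpha(\underline q_s)}$. In particular, if $g=0$ or $s=g+2$, then for large enough $n$,

$$n^{-\alpha(q_s)}(\log n)^{-C}\le\mathcal R_n(\theta_{n,s})\le Cn^{-\alpha(q_s)}.$$

The same holds for $\theta_n$ with $s=K$.

The weights are given explicitly in (4). For $g\ge1$ and $s\ge g+3$, I have not determined the exact exponent.

### 3.4. Spillovers of Unbounded Range

Since $q_{a+b+1}\le q_{a+1}q_{b+1}$ and $q_{g+2}<1$, the limit $\lambda=\lim_sq_s^{1/s}$ exists and lies in $[\rho^{1/(g+1)},1)$. Define

$$\kappa=\frac{\log\beta}{\log\lambda},\qquad \underline\kappa=(g+1)\frac{\log\beta}{\log\rho},\qquad \varepsilon_\Delta=\frac{60\log(1/\beta)}{\log(\Delta-1)} .$$

**Theorem 4.** Suppose Assumptions 1, 2, and 4 hold.

(i) For every fixed $\rho<1$ and $g$,
$$(\log n)^{-\kappa-\varepsilon_\Delta-o(1)}\le\mathcal R_n(\theta_n)\le(\log n)^{-\underline\kappa+o(1)}.$$

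(ii) With complete data ($\rho=1$), $\mathcal R_n(\theta_n)=O(n^{-c})$ for some $c>0$. There are also sequences $\rho_n$ and $g_n=O(\log n)$ such that $\mathcal R_n(\theta_n)=O(n^{-c})$ and the expected fraction of units within distance $g_n$ of a seed is $O(n^{-c})$.

Under induced subgraph sampling, $\kappa=\underline\kappa=\log\beta/\log\rho$, so the exponent in (i) is sharp as $\Delta$ grows. The data are informative up to the distance $s$ at which $q_s\approx1/\log n$, and the error is the spillover $\beta^s$ that lies beyond it. The exponent is large when $\rho$ is near one, so the loss matters most at moderate sampling rates.

## 4. Variance Estimation

Consider $\widehat\theta_n=\widehat\theta(w^K)$ under Assumption 3. Let $\Psi_i=X_iY_i$, $\mu_i=\mathbb E\Psi_i=\sum_{j\ne i}\tau_{ij}$, and $\Sigma_n=n\operatorname{Var}(\widehat\theta_n)$.

The terms $\Psi_i$ and $\Psi_j$ can be correlated whenever $d(i,j)\le2K$, even if no path between them is observed. The kernel of a network heteroskedasticity and autocorrelation consistent (HAC) estimator must therefore be estimated too. Only consistency is needed, so no further threshold arises.

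Draw an independent auxiliary sample $R_i'\sim\text{Bernoulli}(\rho')$, for any fixed $\rho'\in(0,1/2)$. Record the links among units that belong to either sample. In case (a) with $q_K>1/2$, this requires no extra fieldwork. The original indicators can be randomly represented as the maximum of two independent Bernoulli vectors, the first of which still has $q_K\ge1/2$.

Let $v_{ij}$ be the weight of Lemma 5 computed from $\mathbf R'$, with $g=0$, $s=2K$, and $t=\sqrt{\log n}$. It depends on $\mathbf R'$ only through units other than $i$ and $j$, and it is computable when each of $i,j$ belongs to one of the samples. Set $v_{ii}=1$ and

$$\widehat\Sigma_n=\frac1n\sum_{i,j}v_{ij}\Psi_i\Psi_j,\qquad \widehat\Sigma_n^+=\frac1n\sum_i\Big(1+\sum_{j\ne i}\frac{R_j'v_{ij}}{\rho'}\Big)\Psi_i^2 .$$

**Theorem 5.** Suppose Assumptions 1–3 hold, $q_K\ge1/2$, the maximum degree is $n^{o(1)}$, and $\liminf\Sigma_n>0$. Then

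$$\sqrt{n/\Sigma_n}\,(\widehat\theta_n-\theta_n)\overset d\to \mathrm N(0,1),\qquad \widehat\Sigma_n=\Sigma_n+\frac1n\sum_{d(i,j)\le2K}\mu_i\mu_j+o_p(1).$$

Moreover, $\widehat\Sigma_n^+=\Sigma_n^++o_p(1)$ for a sequence with $\Sigma_n\le\Sigma_n^+=O(1)$.

Wald intervals based on $\widehat\Sigma_n$ are thus asymptotically valid when the $\mu_i$ share a sign. Those based on $\widehat\Sigma_n^+$ are asymptotically valid without a sign restriction. The latter is a degree inflation in the spirit of Sävje et al. (2021), with the degrees estimated. Both intervals have length $O_p(n^{-1/2})$.

## 5. Numerical Illustration

Table 1 solves $q_s=1/2$ for $\rho$. Under star sampling,

$$q_3=1-(1-\rho)^2,\qquad q_4=\rho+\rho^2-\rho^3,\qquad q_5=3\rho^2-2\rho^3 .$$

For $g=3$, $q_5=1-(1-\rho)^4$.

**Table 1. Smallest sampling rate that permits root-$n$ estimation**

| Scheme | $s=2$ | $s=3$ | $s=4$ | $s=5$ |
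|---|---|---|---|---|
| Induced subgraph ($g=0$) | 0.500 | 0.707 | 0.794 | 0.841 |
| Star ($g=1$) | any | 0.293 | 0.403 | 0.500 |
| Two-round snowball ($g=3$) | any | any | any | 0.159 |

Suppose that 46% of the population is interviewed. If respondents may name anyone, spillovers up to distance four are root-$n$ estimable. If they may name only other respondents, the best rates are about $n^{-0.43}$ at distance two and $n^{-0.13}$ at distance three.

## 6. Conclusion

Missing links need not bias estimates of population spillover effects, but they limit precision. The relevant quantity is the visibility probability $q_s$, which can be computed before any data are collected. A researcher who targets spillovers up to distance $s$ should design the survey so that $q_s\ge1/2$. When spillovers have long range, additional waves are asymptotically more valuable than additional seeds.

The main open problem is whether the exponent $\alpha(q_s)$ is attainable for $g\ge1$ at all distances. Censored friend lists and dependent treatment assignment are also outside the present analysis.

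## References

Bai, Z. and T. Hsing (2005). The broken sample problem. *Probability Theory and Related Fields* 131.

Banerjee, A., A. Chandrasekhar, E. Duflo, and M. Jackson (2013). The diffusion of microfinance. *Science* 341.

Cai, J., A. de Janvry, and E. Sadoulet (2015). Social networks and the decision to insure. *American Economic Journal: Applied Economics* 7.

Chandrasekhar, A. and R. Lewis (2016). Econometrics of sampled networks. Working paper.

Good, I. and G. Toulmin (1956). The number of new species, and the increase in population coverage, when a sample is increased. *Biometrika* 43.

Goodman, L. (1949). On the estimation of the number of classes in a population. *Annals of Mathematical Statistics* 20.

Harris, T. (1960). A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56.

Hu, Y., S. Li, and S. Wager (2022). Average direct and indirect causal effects under interference. *Biometrika* 109.

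Janson, S. (1988). Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. *Annals of Probability* 16.

Jiao, S., Y. Wu, and J. Xu (2025). The broken sample problem revisited. arXiv:2503.14619.

Kandiros, V., C. Harshaw, and F. Sävje (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

Karwa, V. and E. Airoldi (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

Klusowski, J. and Y. Wu (2018a). Counting motifs with graph sampling. arXiv:1802.07773.

Klusowski, J. and Y. Wu (2018b). Estimating the number of connected components in a graph via subgraph sampling. arXiv:1801.04339.

Leung, M. (2022). Causal inference under approximate neighborhood interference. *Econometrica* 90.

Lu, X., H. Li, and H. Liu (2024). Estimation and inference of average treatment effects under heterogeneous additive treatment effect model. arXiv:2408.17205.

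Marray, K. (2024). Estimating spillovers from sampled connections. arXiv:2410.17154.

Moitra, A. and M. Saks (2013). A polynomial time algorithm for lossy population recovery. *FOCS*.

Moser, R. and G. Tardos (2010). A constructive proof of the general Lovász local lemma. *Journal of the ACM* 57.

Polyanskiy, Y., A. Suresh, and Y. Wu (2017). Sample complexity of population recovery. *COLT*.

Polyanskiy, Y. and Y. Wu (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Sakamoto, K. and Y. Shimizu (2025). Design-based and network sampling-based uncertainties in network experiments. arXiv:2506.22989.

Sävje, F., P. Aronow, and M. Hudgens (2021). Average treatment effects in the presence of unknown interference. *Annals of Statistics* 49.

Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36.

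Weinstein, B. and D. Nevo (2026). Sensitivity analysis for contamination in egocentric-network randomized trials with interference. arXiv:2602.05553.

## Appendix A. Preliminary Results

### A.1. Preliminary Lemmas

**Lemma 1** (Harris, 1960; Strassen, 1965). Let $\mu$ be a product measure on $\{0,1\}^k$, and let $E$ be an increasing event with $0<\mu(E)<1$. There is a coupling of $\mathbf x\sim\mu(\cdot\mid E)$ and $\mathbf x'\sim\mu(\cdot\mid E^c)$ with $\mathbf x'\le\mathbf x$.

Harris's inequality gives the stochastic ordering $\mu(\cdot\mid E^c)\preceq\mu\preceq\mu(\cdot\mid E)$, and Strassen's theorem gives the coupling. The erasure of Section 3.1 draws $\mathbf x'$ given $\mathbf x$. Its repeated use resembles the resampling algorithm of Moser and Tardos (2010).

The $\chi^2$-*information* of a pair of random variables is the $\chi^2$-divergence of their joint law from the product of their marginals.

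**Lemma 2** (Bai and Hsing, 2005; Jiao et al., 2025, Theorem 1). Take $N$ i.i.d. pairs on a finite set, with $\chi^2$-information $\mathcal I<1$, and shuffle the second coordinates uniformly. The $\chi^2$-divergence of the result from $2N$ independent variables with the same marginals is at most $\mathcal I/(1-\mathcal I)$.

The cited theorem states that one plus this divergence is the $N$-th coefficient of $(1-z)^{-1}\prod_{k\ge1}(1-z\lambda_k^2)^{-1}$. Here the $\lambda_k$ are the nontrivial singular values of the likelihood ratio, so $\sum_{k\geq1}\lambda_k^2=\mathcal I$. That coefficient is at most $\prod_{k\geq 1}(1-\lambda_k^2)^{-1}\le1/(1-\mathcal I)$.

### A.2. Main Lemmas

Say that weights have *range $K$* if $w_{ij}=0$ for $d(i,j)>K$ and $w_{ij}$ depends on $\mathbf R$ only through $\mathcal N(i;K)$.

**Lemma 3.** Suppose Assumptions 1 and 2 hold, and the weights have range $K$ with $|w_{ij}|\le\bar w$. Then

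$$\mathbb EX_i^2\le\frac{\bar w^2|\mathcal N(i;K)|}{\rho^2p(1-p)} .$$

Under Assumption 3,

$$n\operatorname{Var}\widehat\theta(w)\le\frac1n\sum_i|\mathcal N(i;2K)|\,\mathbb E[X_i^2Y_i^2]\le\frac{\bar w^2B}{\rho^2p(1-p)}. \tag{3}$$

*Proof.* Given $\mathbf R$, the summands of $X_i$ are independent and centered, which gives the first bound. Under Assumption 3, $X_iY_i$ is a function of $(R_v,D_v^*)$ for $v\in\mathcal N(i;K)$. Terms at distance greater than $2K$ are therefore independent. Bound each remaining covariance by the average of the two second moments. ∎

Call a power series a *subprobability series* if its coefficients are nonnegative and sum to at most one. Such a series is bounded by one on the closed unit disc.

For a finite family $\mathcal F$ of finite sets, let $\phi_{\mathcal F}(x)$ be the probability that a random set $\mathcal X$ contains no member of $\mathcal F$, when $\mathcal X$ includes each element independently with probability $x$. This is a polynomial in $x$.

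**Lemma 4.** If every member of $\mathcal F$ has at most $k\ge1$ elements, then $\Phi_{\mathcal F}(z)=\phi_{\mathcal F}((1-z)^{1/k})$ is a subprobability series.

For $M$ disjoint sets of size $k$, $\Phi_{\mathcal F}(z)=z^M$. The lemma says that any overlapping family behaves like a random, possibly infinite, number of disjoint sets.

*Proof.* Call a polynomial *positive of order $m$* if it is a nonnegative combination of terms $x^a\phi_{\mathcal G}(x)$, where $0\le a\le mk$ and the members of $\mathcal G$ have at most $k$ elements.

Differentiating one coordinate at a time (Russo's formula) gives

$$-x\phi_{\mathcal G}'(x)=\sum_v\mathbb P\big(v\in\mathcal X,\ \mathcal X\text{ contains a member of }\mathcal G,\ \mathcal X\setminus\{v\}\text{ contains none}\big).$$

Order $\mathcal G$, and split the $v$-th event according to the first member $G\subseteq\mathcal X$. Necessarily $v\in G$. The resulting event says that $G\subseteq\mathcal X$ and that $\mathcal X$ contains no member of

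$$\mathcal G'=\{G'\setminus G:\ G'\in\mathcal G,\text{ and } G'\text{ precedes }G\text{ or }v\notin G'\}.$$

Its probability is $x^{|G|}\phi_{\mathcal G'}(x)$. So $-x\phi'_{\mathcal G}$ is positive of order one. Next,

$$\Big(mk-x\frac{d}{dx}\Big)[x^a\phi_{\mathcal G}]=(mk-a)x^a\phi_{\mathcal G}+x^a(-x\phi_{\mathcal G}'),$$

so this operator maps positive polynomials of order $m$ to positive polynomials of order $m+1$. With $x=(1-z)^{1/k}$,

$$\frac d{dz}\big[x^{-mk}P(x)\big]=\frac1k\,x^{-(m+1)k}\Big(mk-x\frac d{dx}\Big)P(x).$$

By induction, the $m$-th derivative of $\Phi_{\mathcal F}$ equals $x^{-mk}P_m(x)$ with $P_m$ positive of order $m$. At $z=0$ it is nonnegative. The function is analytic on $|z|<1$, and letting $z\uparrow1$ shows that its coefficients sum to $\phi_{\mathcal F}(0)\le1$. ∎

**Lemma 5.** Suppose $q=\underline q_s<1/2$, $t>0$, and $1\le s'\le s$. There are real weights of range $s'$, computable from the data, such that

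$$|w_{ij}|\le\frac{2q}{1-2q}\,e^{t(1-2q)/q},\qquad |\mathbb E_{ij}w_{ij}-1|\le2e^{-t}\ \text{ if }d(i,j)\le s'.$$

When $s'$ is not specified, it equals $s$.

*Proof. Step 1.* I construct an observable subprobability series $\widehat\Phi$ with two properties. If $d(i,j)>s'$, then $\widehat\Phi\equiv1$. Otherwise $\mathbb E_{ij}\widehat\Phi(u)=\Phi(1-q+qu)$ for a subprobability series $\Phi$ with $\Phi(0)=0$.

Suppose first that $q=\rho^k$ with $k=\lfloor(s-1)/(g+1)\rfloor$. From each true path of length at most $s'$ between $i$ and $j$, take the set of interior units in positions $g+1,2(g+1),\dots$. Let $\mathcal F$ be the family of these sets, and let $\widetilde{\mathcal F}$ be the members that consist entirely of seeds. The corresponding paths are visible, so $\widetilde{\mathcal F}$ is observed.

Thinning twice gives $\mathbb E_{ij}\phi_{\widetilde{\mathcal F}}(x)=\phi_{\mathcal F}(\rho x)$ on $[0,1]$, and hence as polynomials. By Lemma 4, we may take $\widehat\Phi=\Phi_{\widetilde{\mathcal F}}$ and $\Phi=\Phi_{\mathcal F}$. If $\mathcal F$ is nonempty, then $\Phi(0)=\phi_{\mathcal F}(1)=0$.

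Suppose next that $s=g+2$ and $q=q_s$. Paths shorter than $s$ are always visible. If one of length at most $s'$ exists, take $\widehat\Phi=\Phi=0$. Otherwise all relevant paths have length $s$, and each is visible exactly when its interior contains a seed.

Repeatedly set all interior indicators of the first visible path to zero. Let $m$ be the number of steps, and take $\widehat\Phi(u)=u^m$. If $G_1,G_2,\dots$ are the true interiors in order, then $m$ counts the disjoint sets $G_l\setminus\bigcup_{l'<l}G_{l'}$ that contain a seed. It is a sum of independent Bernoulli$(a_lq)$ variables with $a_l\le1$ and $a_1=1$. Thus $\Phi(z)=\prod_l(1-a_l+a_lz)$ works.

*Step 2.* This step is a Carleman-type extrapolation. Let $\Gamma$ be the circle $|z-(1-q)|=q$, and put $\psi(z)=\exp\{2tz/(1-z)\}$. Define

$$w_{ij}=\frac1{2\pi\mathrm i}\oint_\Gamma\Big[\widehat\Phi\Big(\frac{z-1+q}{q}\Big)-1\Big]\psi(z)\,\frac{dz}z . \tag{4}$$

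The weight is real by conjugate symmetry, and it is zero if $d(i,j)>s'$. On $\Gamma\setminus\{1\}$ we have $|\psi|=e^{t(1-2q)/q}$ and $|z|\ge1-2q$, which gives the first bound.

On the unit circle, $|\psi|=e^{-t}$ away from $z=1$. Between the two circles $\psi$ is bounded, so a shrinking neighborhood of their common point $z=1$ contributes nothing to contour integrals. The origin lies between the circles. For $d(i,j)\leq s'$, the residue theorem gives

$$\mathbb E_{ij}w_{ij}=1-\Phi(0)+\frac1{2\pi\mathrm i}\oint_{|z|=1}(\Phi(z)-1)\psi(z)\frac{dz}z .$$

The last term is at most $2e^{-t}$ in modulus. ∎

The remaining lemmas serve the lower bounds. Let $s$ possibly depend on $n$, with $q=q_s<1/2$, and set

$$t=\alpha(q)\log n,\qquad S=9+4t,\qquad M_0=\Big\lceil\frac{(\log n)^2}q\Big\rceil,$$

$$H=\Big\lceil\frac{2(M_0+1)}q\Big\rceil,\qquad \eta=\frac1{2s^2},\qquad L=\frac{H^5}\eta .$$

Write $\|F\|_q$ for the maximum of $|F|$ on the disc bounded by $\Gamma$. The next lemma adapts the extremal function of Polyanskiy et al. (2017).

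**Lemma 6.** For large enough $n$, there is a real polynomial $F(z)=\sum_{M=0}^{M_0}c_Mz^M$ with $c_0=e^{-t}$, $\sum_M|c_M|\le S$, and $\|F\|_q\le12n^{-1/2}$.

*Proof.* Let

$$F_0(z)=(1-z)^2\exp\Big\{-t\,\frac{1+z}{1-z}\Big\}=\sum_Ma_Mz^M .$$

On the unit disc, $|F_0'|\le4+2t$. Parseval's identity gives $\sum M^2a_M^2\le(4+2t)^2$, and Cauchy–Schwarz then gives $\sum|a_M|\le S$.

Put $\gamma=1-2q/\log n$ and $q'=q(1+1/\log n)$. If $z$ is inside $\Gamma$, then $\gamma z$ lies in the disc with diameter $[1-2q',1]$. On that disc, $\operatorname{Re}\frac{1+z}{1-z}\ge1/q'-1$. Also $t(1/q'-1)\ge\frac12\log n-1$. Hence $|F_0(\gamma z)|\le4e\,n^{-1/2}$.

Take $c_M=a_M\gamma^M$ for $M\le M_0$. The omitted terms total at most $S\gamma^{M_0}\le Sn^{-2}$. ∎

**Two priors.** Put $c_M=0$ for $M>M_0$. Choose a distribution $\pi$ on $\{0,\dots,H\}$ with

$$\pi_M\ge\frac1{2(H+1)}+\frac{|c_M|}{2S}.$$

For $\iota\in\{0,1\}$, let $\sigma^\iota_0=0$ and

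$$\sigma^\iota_M=\frac18-\frac{\iota\,c_M}{16S\pi_M}\in\Big[0,\frac14\Big]\quad\text{for }M\ge1 .$$

Fix a left tree and a right tree, each with a list of $L$ vertices called *ports*. Repeated ports are allowed. Fix $I$ *receivers* in the left tree and one *sender* in the right tree. A *block* is generated as follows.

1. Draw $M\sim\pi$, and choose $M$ of the slots $1,\dots,L$ uniformly.
2. For each chosen slot $l$, join the $l$-th left and right ports by a new path of length $s$.
3. For each other slot, attach a dangling path to each of its two ports. The numbers of new vertices in these paths are independent and uniform on $\{0,\dots,s-1\}$.
4. Draw $U$ uniformly from $[-1,1]$, and let $y(d)=\operatorname{sign}(\sigma_M^\iota(d-\bar p)-U)$, where $\bar p=\mathbb P(D_j=1)$. Each receiver has outcome $\zeta\,y(d_{\text{sender}})$, for a given $\zeta\in(0,1]$. All other outcomes are zero.

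The outcomes are affine with nonnegative effects, and the sender has no effect when $M=0$. Also, $\mathbb E[y(d)\mid M]=\sigma^\iota_M(d-\bar p)$.

Let $b\ge L$ bound the size of a block. Under prior $\iota$, the population consists of $N\le n/b$ independent blocks together with isolated units, all labelled uniformly at random.

**Lemma 7.** Suppose $Ne^{-2t}/S^2\to\infty$. For large enough $n$, every estimator of $\theta_n$ has root mean squared error at least

$$c\,\frac{\zeta IN}{n}\,\frac{e^{-t}}S$$

under one of the priors. This holds even if all treatments and outcomes are observed.

*Proof. Step 1: A more informative experiment.* A connecting path that is not visible has a run of $r>g$ interior non-seeds. These vertices have degree two, so a middle link $uv$ of the stretch spanned by the run and its two neighbors has $h(u)+h(v)\ge r$. That link is unobserved. Delete one such link from each invisible connecting path, by a fixed rule based on its interior indicators.

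These deletions leave $\widetilde{\mathbf A}$ unchanged. They cannot decrease $h$. Moreover, shortest paths from the endpoints of an observed link to the seeds consist of observed links, so those paths survive.

Each slot now has a *record*. This is either the string of indicators along a visible connecting path, or the pair of strings along two dangling paths. Let $Q$ be the law of the record of an unchosen slot. Let $P_{\rm br}$ be its law for a chosen slot whose path is not visible.

Under $Q$, the two strings are independent. A pair of strings with Bernoulli$(\rho)$ probability $\omega$ has mass $\omega/s^2$ under $Q$, and at most $\omega/(1-q)\le2\omega$ under $P_{\rm br}$. Hence

$$Q=\eta P_{\rm br}+(1-\eta)Q'$$

for some law $Q'$.

Within a block, let $m$ be the number of visible connecting paths, $Z$ the sender's treatment, and $y=y(Z)$. Reveal the following.

- For each block with $m\ge1$, reveal its records, $y$, and $Z$.
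- For the blocks with $m=0$, reveal the list of left halves, each consisting of the left strings and $y$. Also reveal the list of right halves, each consisting of the right strings and $Z$, in independent random order.

When $m=0$, the deletions disconnect the two halves. The remaining indicators and treatments have a conditional law that does not depend on $\iota$, and the labels are uniform. So the actual data can be simulated from what is revealed. It suffices to bound the total variation distance between the two priors in this experiment.

*Step 2: Blocks with $m\ge1$.* Let $T$ be the number of slots whose record is not drawn from $Q'$. Given $M$, the variables $m\sim\text{Bin}(M,q)$ and $L-T\sim\text{Bin}(L-M,1-\eta)$ are independent.

Given $(m,T)$, the records are a uniform arrangement of $m$ visible paths, $T-m$ draws from $P_{\rm br}$, and $L-T$ draws from $Q'$. They are then independent of $(M,y,Z)$. We may therefore replace the records by $(m,T)$.

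Since $H\ge(\log n)^2$, a Chernoff bound gives $|T-H^5|\le H^3$ outside an event of probability at most $n^{-2}$. Discard that event. The ratio $\mathbb P(T\mid M)/\mathbb P(T\mid M=0)$ equals $\ell_T(M)$, where

$$\ell_T(z)=\eta^{-z}\prod_{a=T+1}^L\Big(1-\frac za\Big).$$

For complex $|z|\le H$,

$$\log\ell_T(z)=z\log\frac T{\eta L}+O\Big(\frac{H^2}T\Big)=O\Big(\frac1H\Big).$$

So $1/2\le|\ell_T|\le2$ on this disc, and its $k$-th Taylor coefficient is at most $2H^{-k}$ in modulus.

By Bernstein's inequality for polynomials, $\|zP'(z)\|_q\le(M_0/q)\|P\|_q\le(H/2)\|P\|_q$ whenever $P$ has degree at most $M_0$. Expanding $\ell_T$ in its Taylor series shows that

$$F_T(z)=\sum_Mc_M\ell_T(M)z^M=\ell_T\Big(z\frac d{dz}\Big)F(z)$$

satisfies $\|F_T\|_q\le4\|F\|_q$. Parseval's identity for $u\mapsto F_T(1-q+qu)$ now gives

$$\sum_m\Big(\sum_Mc_M\ell_T(M)\,\mathbb P(m\mid M)\Big)^2\le\frac{48^2}n . \tag{5}$$

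The inner sum vanishes for $m>M_0$.

For $m\le M_0$, the quantity $q\sum_{M\le H}\mathbb P(m\mid M)$ is the probability that the $(m+1)$-th success in Bernoulli$(q)$ trials occurs by trial $H+1$. By Markov's inequality it is at least $1/2$. Therefore

$$\sum_M\pi_M\ell_T(M)\,\mathbb P(m\mid M)\ge\frac1{4(H+1)}. \tag{6}$$

The law of $(m,T,Z)$ does not depend on $\iota$. Given these variables, the sign $y$ has mean $(Z-\bar p)\mathbb E[\sigma^\iota_M\mid m,T]$, of modulus at most $1/4$. Replace the observation by a blank when $m=0$ or $T$ is discarded. The $\chi^2$-divergence between the priors for one block is then at most

$$2\sum_T\mathbb P(T\mid M=0)\sum_{m=1}^{M_0}\frac{\big(\sum_Mc_M\ell_T(M)\mathbb P(m\mid M)\big)^2/(16S)^2}{\sum_M\pi_M\ell_T(M)\mathbb P(m\mid M)}\le\frac{CH}n,$$

by (5) and (6). The term $M=0$ may be included in the numerator because $\mathbb P(m\mid M=0)=0$ for $m\ge1$. Since $NH/n\le H/L\to0$, this part of the data has total variation distance $o(1)$.

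*Step 3: Blocks with $m=0$.* Condition on $m=0$. Let $V$ and $V'$ be the vectors of left and right strings, and let $\Lambda$ be their joint density with respect to $Q^{\otimes L}$. Under $Q^{\otimes L}$ the two vectors are independent.

Given $M$, the density is the average of $\prod_{l\in\mathcal S}dP_{\rm br}/dQ$ over $M$-subsets $\mathcal S$ of the slots. With $\mathcal S,\mathcal S'$ independent and uniform, its second moment is at most

$$\mathbb E\,\eta^{-|\mathcal S\cap\mathcal S'|}\le\sum_k\binom Mk\Big(\frac M{\eta L}\Big)^k=1+O(H^{-3}).$$

By convexity, $\|\Lambda-1\|_2^2=O(H^{-3})$. The marginal densities $\Lambda_1$ and $\Lambda_2$ obey the same bound. Both are at least $\mathbb P(M=0\mid m=0)\ge1/(2H+2)$. The $\chi^2$-information of $(V,V')$ is therefore at most

$$(2H+2)^2\,\|\Lambda-\Lambda_1\Lambda_2\|_2^2=O(1/H).$$

The treatment $Z$ is independent of $(V,V',M)$, and

$$\mathbb P(y\mid V,V',Z)=\tfrac12\big\{1+y(Z-\bar p)\,\mathbb E[\sigma^\iota_M\mid V,V']\big\}.$$

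So the laws of the halves $(V,y)$ and $(V',Z)$ do not depend on $\iota$. Their $\chi^2$-information is at most $(1+O(1/H))(1+1/64)-1\le1/50$ for large $n$.

By Lemma 2, the shuffled lists under either prior have $\chi^2$-divergence at most $1/49$ from the same product law. Each is thus within total variation $1/14$ of it, for any number of such blocks. Given which blocks have $m=0$, the two groups of blocks are independent. Together with Step 2, the total variation distance between the priors is at most $1/7+o(1)$.

*Step 4: Separation.* We have

$$\theta_n=\frac{\zeta I}n\sum_{\text{blocks}}\big(y(1)-y(0)\big).$$

The summands are independent with variance at most one. Their means under the two priors differ by

$$\frac{c_0-F(1)}{16S}\ge\epsilon:=\frac{e^{-t}}{32S},$$

because the hypothesis implies $n^{1/2}e^{-t}\to\infty$. By Chebyshev's inequality, the sum is within $N\epsilon/4$ of its mean with probability $1-o(1)$.

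On that event, an estimator with error below $\zeta IN\epsilon/(4n)$ identifies the prior. By Step 3, its error must be at least this large with probability $3/7-o(1)$ or more under one of the priors. ∎

## Appendix B. Proofs

### B.1. Proof of Theorem 1

The recursion visits only vectors $\mathbf x\le\mathbf R$. A path that is visible under such an $\mathbf x$ is visible under $\mathbf R$, so it lies in $\widetilde{\mathbf A}$. Running (2) on $\widetilde{\mathbf A}$ therefore gives the same result as running it on $\mathbf A$. If $d(i,j)>s$, there is no path and $w^s_{ij}=0$.

Otherwise, consider the first *true* path of length at most $s$. Let $\ell$ be its length and $E$ the event that it is visible. On $E$, it is also the first visible path. If $q_\ell=1$, then $W(\mathbf R)=0$. If $q_\ell<1$, the erasure carries the law of $\mathbf R$ given $E$ to its law given $E^c$. Then (2) yields

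$$q_\ell\,\mathbb E_{ij}[W(\mathbf R)\mid E]=-(1-q_\ell)\,\mathbb E_{ij}[W(\mathbf R)\mid E^c].$$

In both cases $\mathbb E_{ij}W(\mathbf R)=0$. Unbiasedness follows from (1).

If $q_s\ge1/2$, every factor $(1-q_\ell)/q_\ell$ in (2) is at most one. Induction on the number of seeds gives $|W|\le1$. ∎

### B.2. Proof of Theorem 2

(i) The weights have range $K$ and are bounded by two in modulus. The upper bound follows from Theorem 1 and (3).

For the lower bound, take $N=\lfloor n/(s+1)^3\rfloor$ disjoint paths of length $s$, leave the other units isolated, and reveal the network. Then $\delta_n(2K;2)\le2$. On each path, give one endpoint the outcome $\operatorname{sign}(\sigma(d-\bar p)-U)$, where $d$ is the other endpoint's treatment and the $U$ are independent and uniform on $[-1,1]$. Set all other outcomes to zero.

Compare $\sigma=0$ with $\sigma=N^{-1/2}$. The $\chi^2$-divergence is at most $(1+1/(4N))^N-1<1/3$. In the first case the estimand is zero. In the second it is distributed as $(2/n)\,\text{Bin}(N,N^{-1/2}/2)$, which exceeds $\sqrt N/(2n)$ with probability tending to one. The testing argument in Step 4 of Lemma 7 gives the bound $cn^{-1/2}$.

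(ii) Apply Lemma 7 with each tree a single vertex, $I=\zeta=1$, $b=2sL$, and $N=\lfloor n/b^3\rfloor$. Then $\delta_n(2K;2)\le1+Nb^3/n\le2$. When $M\ge1$, the sender is the only unit at distance $s$ from the receiver. So Assumption 3 holds, $\theta_n=\theta_{n,s}$, and the outcomes have the form in Example 1.

Both $b$ and $S$ are bounded by powers of $\log n$, and $e^{-t}=n^{-\alpha(q_s)}$ with $\alpha(q_s)<1/2$. The hypothesis of Lemma 7 holds, and its conclusion is the claimed bound. ∎

### B.3. Proof of Theorem 3

Use Lemma 5 with $q=\underline q_s$ and $t=\alpha(q)\log n$. For $\theta_{n,s}$, take the difference of the weights with $s'=s$ and $s'=s-1$. For $\theta_n$, take the weight with $s'=K$.

Since $|\tau_{ij}|\le2$, equation (1) bounds the bias by $8\sqrt B\,e^{-t}$. By (3), the standard deviation is at most

$$Cn^{-1/2}e^{t(1-2q)/q}=Cn^{-\alpha(q)}.$$

If $g=0$ or $s=g+2$, then $\underline q_s=q_s$, and Theorem 2 supplies the lower bound. ∎

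### B.4. Proof of Theorem 4

*A general upper bound.* Let

$$J=\Big\lfloor\frac{\log n}{8\log\Delta}\Big\rfloor,\qquad a=\min\Big\{\frac38,\ \frac{\log(1/\beta)}{8\log\Delta}\Big\}.$$

Consider weights of range $K\le J$, bounded by $\bar w$, with $|\mathbb E_{ij}w_{ij}-1|\le\epsilon$ whenever $d(i,j)\le K$. By (1) and Assumption 4, the bias is at most $\epsilon+\beta^K$.

Setting all treatments outside $\mathcal N(i;J)$ to zero changes $Y_i$ by at most $\beta^J$. After this change, terms at distance greater than $2J$ are independent. A ball of radius $r$ has at most $2\Delta^r$ units. The first bound of Lemma 3 therefore gives

$$\operatorname{sd}\,\widehat\theta(w)\le C\,\frac{\bar w\,\Delta^{K/2}}\rho\big(\beta^J+\Delta^Jn^{-1/2}\big)\le C\,\frac{\bar w\,\Delta^{K/2}}\rho\,n^{-a}, \tag{7}$$

where $C$ does not depend on $\rho$, $g$, or $K$.

*Upper bound in (i).* Let $k$ be the largest integer with $q=\rho^k\ge(\log\log n)^2/\log n$. Use Lemma 5 with $s=K=(g+1)k+1$ and $t=(a/2)q\log n$.

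For large $n$, $\bar w\le n^{a/2}$, and $\Delta^K$ is bounded by a power of $\log n$. So (7) is polynomially small. The bias is at most $2e^{-t}+\beta^K=(\log n)^{-\underline\kappa+o(1)}$.

*Lower bound in (i).* Let $s$ be the smallest integer with $q_s\le1/\log n$. Since $q_s\ge\rho q_{s-1}$, we have $q_s>\rho/\log n$. In the notation of Lemma 7, this gives

$$t\le1,\qquad L=(\log n)^{20+o(1)},\qquad \beta^s=(\log n)^{-\kappa+o(1)}.$$

Take both trees to be complete $(\Delta-1)$-ary trees of the smallest depth $r$ with $I=(\Delta-1)^r\ge sL$. The ports are $L$ distinct leaves of each tree, the receivers are all the left leaves, and the sender is the right root. Degrees are at most $\Delta$, and a block has at most $b=6I$ units.

When $M\ge1$, every receiver is within distance $s+3r$ of the sender. Thus $\zeta=\beta^{s+3r}/2$ satisfies Assumption 4. With $N=\lfloor n/b\rfloor$, Lemma 7 gives

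$$\mathcal R_n(\theta_n)\ge c\,\beta^{s+3r}=(\log n)^{-\kappa-\varepsilon_\Delta+o(1)}.$$

*Part (ii).* Let $K=\lfloor a\log n/(4\log\Delta)\rfloor\le J$ and $w_{ij}=\mathbb 1\{d(i,j)\le K\}$. These weights are observed if $\rho=1$. They are also observed for pairs of seeds if $g_n=K-1$.

For any $\rho\ge n^{-a/2}$, the bound (7) is $O(n^{-3a/8})$, and the bias $\beta^K$ is polynomially small. With $\rho_n=n^{-a/2}$, the expected fraction of units within distance $g_n$ of a seed is at most $2\rho_n\Delta^K\le2n^{-a/4}$. ∎

### B.5. Proof of Theorem 5

Theorem 2 of Janson (1988) gives asymptotic normality for a sum of $n$ variables bounded by $a_n$, with standard deviation $\sigma_n$ and a dependency graph of maximum degree at most $m_n\ge1$, provided that $(n/m_n)^{1/3}m_na_n/\sigma_n\to0$. Joining units within distance $2K$ gives a dependency graph for the $\Psi_i$. Here $a_n$ and $m_n$ are $n^{o(1)}$, and $\sigma_n\ge c\sqrt n$. Since $\widehat\theta_n$ is unbiased, the first claim follows.

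Let $\Sigma_n^+=n^{-1}\sum_i|\mathcal N(i;2K)|\,\mathbb E\Psi_i^2$. By (3), $\Sigma_n\le\Sigma_n^+=O(1)$. Also, $n^{-1}\sum_{d(i,j)\le2K}\mathbb E|\Psi_i\Psi_j|\le\Sigma_n^+$.

The weight $v_{ij}$ is independent of $(\Psi_i,\Psi_j,R_j')$, and $R_j'$ is independent of $\Psi_i$. By Lemma 5, $v_{ij}=0$ if $d(i,j)>2K$, and $\mathbb Ev_{ij}=1+o(1)$ uniformly otherwise. Hence

$$\mathbb E\widehat\Sigma_n=\frac1n\sum_{d(i,j)\le2K}\mathbb E[\Psi_i\Psi_j]+o(1)=\Sigma_n+\frac1n\sum_{d(i,j)\le2K}\mu_i\mu_j+o(1),$$

and $\mathbb E\widehat\Sigma_n^+=\Sigma_n^++o(1)$.

Finally, Lemma 5 gives $|v_{ij}|\le n^{o(1)}$. Each variance estimator is an average of $n$ terms bounded by $n^{o(1)}$, and the $i$-th term depends only on variables attached to $\mathcal N(i;3K)$. Its variance is therefore at most $n^{-1+o(1)}$. Chebyshev's inequality completes the proof. ∎
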